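\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\title{Nondegeneracy and invariant tori in FPU chains\\ of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the low-energy phase space of a Fermi Pasta Ulam chain is filled with quasiperiodic invariant tori, up to a fraction that tends to zero with the energy, whenever the cubic and quartic coefficients of the potential are not both zero. This holds for every number of particles, with periodic boundary conditions or with fixed endpoints. Earlier results left open the general even periodic chain and had to exclude exceptional coefficients in the other cases. For the even chain we verify Kolmogorov's condition by means of the monodromy of a family of elliptic curves. For the exceptional odd chains we show that the degeneracy is lifted at order six, or by order eight for three particles, whatever the higher coefficients of the potential are.
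\end{abstract}

\section{Introduction}

The periodic FPU chain describes $n\geq3$ equal masses on a ring, each coupled to its two neighbours by a nonlinear spring. Its Hamiltonian is
\begin{equation}\label{ham}
H=\sum_{j\in\mathbb Z/n\mathbb Z}\tfrac12p_j^2+V(q_{j+1}-q_j)\ ,\qquad
V(x)=\frac{x^2}{2!}+\frac{\alpha x^3}{3!}+\frac{\beta x^4}{4!}+\ldots\ ,
\end{equation}
with $V$ real-analytic. We remove the motion of the centre of mass by setting $\sum q_j=\sum p_j=0$. This leaves $n-1$ degrees of freedom and a stable equilibrium at the origin.

Fermi, Pasta and Ulam \cite{FPU} found recurrence in such chains where they had expected thermalisation. The KAM theorem is the natural explanation at low energy, but it needs a nondegenerate integrable approximation, and the harmonic chain is both degenerate and resonant. Nishida \cite{Nishida} proposed the Birkhoff normal form for this role. Rink \cite{Rink01} showed that the symmetries of the ring remove most resonant terms from it. His main conclusion is that for $\alpha=0$, $\beta\neq0$ and $n$ odd or $n=4$, the relative measure of the invariant tori in $\{H\leq E\}$ tends to $1$ as $E\to0$. He treated the $\beta$-chain with fixed endpoints in \cite{Rink06}.

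The strongest results since then are due to Henrici and Kappeler \cite{HK08,HK09}, who computed the fourth order normal form for all $\alpha$ and $\beta$. For odd periodic chains and for fixed endpoints they obtain the KAM theorem, unless $\beta$ is one of the zeros of a Hessian determinant. For $\alpha\neq0$ this determinant has as many real zeros, counted with multiplicity, as there are degrees of freedom. For even periodic chains they prove that the normal form is integrable. It is resonant, however, except in the Toda case $\beta=\alpha^2$. Its foliation has separatrices and pinched tori \cite{Rink02,HK09}, and its actions are not elementary functions. Whether it is nondegenerate is part of the third open question of \cite{Rink01}. To our knowledge this has not been settled, although the results above are often quoted without their restrictions. A recent account of the rigorous theory is \cite{BCM}.

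This paper removes all these restrictions. By a \emph{KAM torus} we mean a real-analytic invariant Lagrangian torus on which the flow is conjugate to a linear flow with Diophantine frequencies. A chain has the \emph{KAM property} if the relative measure of the points of $\{H\leq E\}$ that lie on no KAM torus tends to $0$ as $E\to0$. Here $\{H\le E\}$ stands for the component of the origin. Our main result, theorem \ref{main}, is that \emph{every FPU chain with $(\alpha,\beta)\neq(0,0)$ has the KAM property}. Among the classical potentials of degree at most four, only the harmonic one is excluded.

Two difficulties must be overcome. In the even chain the Kolmogorov determinant is an expression in elliptic integrals, and it has to be nonzero almost everywhere in every family of tori, for all parameter values. We continue it to complex values of the integrals, where monodromy lets us treat all families at once. The use of abelian integrals and singular fibres for checking Kolmogorov's condition goes back to Kn\"orrer \cite{Knorrer} and Horozov \cite{Horozov}; see also \cite{Zung}. In the odd chain with $\beta=\alpha^2(1+1/\sin^2\frac{k\pi}n)$, the waves with numbers $k$ and $n-k$ have identical frequencies throughout the fourth order normal form. No KAM theorem based on that normal form can then apply. We find a sixth order splitting of these frequencies which does not depend on the higher coefficients of $V$, and which is nonzero for an arithmetical reason.

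\subsection{Outline of the paper}
Section \ref{phonons} recalls the normal form, and section \ref{tori} explains how nondegeneracy leads to the KAM property. The even chain is treated in section \ref{even}, the odd chain in section \ref{odd} and fixed endpoints in section \ref{fixed}. Section \ref{discussion} collects the results and lists open questions. Appendix \ref{appkam} proves a KAM lemma for systems with several time scales, and appendix \ref{appthree} contains a computation for three particles.

\section{Phonons and the normal form}\label{phonons}

Put $s_k=\sin\frac{k\pi}n$, $\omega_k=2s_k$ and $r_j=q_{j+1}-q_j$. We use the complex phonons $\zeta_k=\sqrt{I_k}e^{i\varphi_k}$ $(1\leq k\leq n-1)$ of \cite{HK08}, given by
\begin{equation}
r_j=\frac2{\sqrt n}\re\sum_k\sqrt{s_k}\,\zeta_ke^{i\pi k(2j+1)/n}\ ,\qquad
p_j=\frac2{\sqrt n}\re\sum_k\sqrt{s_k}\,\zeta_ke^{2\pi ijk/n}\ .
\end{equation}
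The $(I,\varphi)$ are canonical and $H_2=\sum\omega_kI_k$. The rotation and the reflection of the ring act as
\[
T:\zeta_k\mapsto e^{2\pi ik/n}\zeta_k\ ,\qquad S:\zeta_k\mapsto-\zeta_{n-k}\ .
\]
Call a monomial in $\zeta,\bar\zeta$ \emph{admissible} if it is $T$-invariant and Poisson commutes with $H_2$. We take two results from the literature.

\begin{theorem}[Rink {\cite[sections 6 and 8]{Rink01}}]\label{rink}
Up to any finite order, $H$ can be brought into a normal form $H_2+\ol H_3+\ol H_4+\ldots$ consisting of admissible monomials, by an analytic symplectic near-identity transformation commuting with $T$ and $S$. No cubic monomial is admissible, so $\ol H_3=0$ and $\ol H_4$ is unique. For odd $n$, every admissible monomial of degree at most $4$ is a product of actions $I_j$.
\end{theorem}

To state the second result, write
\[
\delta=\beta-\alpha^2\ ,\qquad\lambda_k=\alpha^2-\delta s_k^2\ ,\qquad w_k=\zeta_k\bar\zeta_{n-k}\ ,\qquad k'=\tfrac n2-k\ .
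\]

\begin{theorem}[Henrici and Kappeler \cite{HK08,HK09}]\label{hk}
One has $\ol H_4=K_0+\frac{\delta}{8n}H_2^2$, with
\begin{equation}\label{K0}
4nK_0=\sum_{j=1}^{n-1}\lambda_jI_j^2-8\delta\sum_{1\leq k<n/4}s_ks_{k'}\re(w_kw_{k'})-\delta\re(w_{n/4}^2)\ .
\end{equation}
The second sum is present only if $2$ divides $n$, and the last term only if $4$ divides $n$.
\end{theorem}

This is the formula of \cite[theorem 1.1]{HK09} and its odd counterpart, after completing the square $H_2^2$. From now on we assume $(\alpha,\beta)\neq(0,0)$.

\section{From normal forms to tori}\label{tori}

Let $\Phi$ be a normalising transformation and put $H_\e(\zeta)=\e^{-2}H(\Phi(\e\zeta))$. Call a point \emph{good} if it has a fixed neighbourhood in which the measure of the points on no KAM torus of $H_\e$ tends to $0$ with $\e$.

If almost every point is good, then the chain has the KAM property. Indeed, $\{H\leq\e^2\}$ corresponds to $\{H_\e\leq1\}$, which differs from the ellipsoid $\{H_2\leq1\}$ by a set of measure $O(\e)$. The ellipsoid contains compact sets of good points of nearly full measure, and each of these is covered by finitely many of the neighbourhoods.

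We use the classical KAM theorem in the following form \cite[theorem 1]{BC}; see also \cite{Poschel}. Let $B\subset\mathbb R^d$ be bounded, and let $h(I)+f(I,\varphi)$ be real-analytic on a given complex neighbourhood of $B\times\mathbb T^d$, with $\inf_B|\det\Hess h|>0$. If $\sup|f|$ is small enough, then KAM tori cover $B\times\mathbb T^d$ up to a set of measure at most $C\sup|f|^{1/2}$. The threshold and the constant $C$ depend on $h$ only through bounds on its Hessian, so they do not change if a linear function is added to $h$.

\begin{proposition}\label{criterion}
Suppose that almost every point lies in an analytic action-angle chart in which $H_2$ is a linear function of the actions and $K_0$ is a function of the actions. If for some $c\in\mathbb R$ we have $\det\Hess(K_0+cH_2^2)\neq0$ almost everywhere, then the chain has the KAM property.
\end{proposition}

\begin{proof}
Near the origin, $H$ has the same KAM tori as $G=H+(c-\frac\delta{8n})H^2$, because on each energy level the two flows differ by a constant time factor. By theorem \ref{hk},
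\[
\e^{-4}G(\Phi(\e\zeta))=\e^{-2}H_2+K_0+cH_2^2+O(\e)\ .
\]
The Hessian of the integrable part does not depend on $\e$. So every point where it is invertible is good.
\end{proof}

Replacing $H$ by a function of $H$ is a classical device, closely related to isoenergetic nondegeneracy. We combine it with an elementary remark:
\begin{equation}\label{corank}
\text{if $D=D^t$, $\ker D=\mathbb Rv$ and $\omega\cdot v\neq0$, then $D+c\,\omega\omega^t$ is invertible for all $c\neq0$.}
\end{equation}
To see this, multiply $(D+c\,\omega\omega^t)x=0$ by $v$. This gives $\omega\cdot x=0$, hence $x\in\mathbb Rv$, hence $x=0$.

For the exceptional odd chains we need a weaker nondegeneracy condition.

\begin{lemma}\label{kam}
Let $B\subset\mathbb R^d$ be a closed cube. Let $h_\e(I)$ and $f_\e(I,\varphi)$ be real-analytic and uniformly bounded on a fixed complex neighbourhood of $B\times\mathbb T^d$, with $|f_\e|\leq\e^{1200}$. Assume that for all $I\in B$ and all unit vectors $\xi\in\mathbb R^d$,
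\begin{equation}\label{russ}
\max_{|i|\leq2}\left|\partial_I^i\,(\xi\cdot\nabla h_\e)(I)\right|\geq\e^7\ .
\end{equation}
Then KAM tori of $h_\e+f_\e$ cover $B\times\mathbb T^d$ up to a set whose measure tends to $0$ with $\e$.
\end{lemma}

This is a variant of R\"ussmann's theorem \cite{Russmann}, used here in the way that \cite{Fejoz,CP} use it for the planetary problem. Since we need the measure estimate in phase space, we give a proof in appendix \ref{appkam}. The size of the exponent $1200$ is of no importance.

\section{The even chain}\label{even}

Let $n$ be even. If $\delta=0$, then $4nK_0=\alpha^2\sum I_j^2$ is nondegenerate. So assume $\delta\neq0$. By (\ref{K0}), $4nK_0$ is a sum of Hamiltonians in disjoint groups of variables. These groups are the quartets $\{k,n-k,k',n-k'\}$ with $1\le k<\frac n4$, the pair $\{\frac n4,\frac{3n}4\}$ if $4$ divides $n$, and the single mode $\frac n2$.

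\subsection{The quartets}

Number the modes $k,n-k,k',n-k'$ as $1,2,3,4$. Put $\lambda=\lambda_k$, $\lambda'=\lambda_{k'}$ and $\mu=-4\delta s_ks_{k'}$. Then $\lambda\neq\lambda'$ and $\mu\neq0$. Define $u,v,g,x$ and $\theta$ by
\[
I_{1,2}=u\pm(x-g)\ ,\qquad I_{3,4}=v\pm(x+g)\ ,\qquad\theta=\varphi_1-\varphi_2+\varphi_3-\varphi_4\ .
\]
The form $\sum I_jd\varphi_j$ equals $x\,d\theta$ plus multiples of $u$, $v$ and $g$ by differentials of three other angles. The Hamiltonian of the quartet is $K=Q+2\mu\sqrt P\cos\theta$, where
\begin{align*}
P&=\big((x-g)^2-u^2\big)\big((x+g)^2-v^2\big)\ ,\\
Q&=2\lambda\big((x-g)^2+u^2\big)+2\lambda'\big((x+g)^2+v^2\big)\ .
\end{align*}
So $u,v,g$ are integrals. On the level $K=h$, the function $y=2\mu\sqrt P\sin\theta=\dot x$ satisfies
\begin{equation}\label{curve}
y^2=F(x):=4\mu^2P-(h-Q)^2\ .
\end{equation}
The coefficient of $x^4$ in $F$ is the constant $4\mu^2-4(\lambda+\lambda')^2$. If it vanishes, then the coefficient $16(\lambda^2-\lambda'^2)g$ of $x^3$ is nonzero for $g\neq0$.

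Let $\mathcal U$ be the set of $z=(u,v,g,h)\in\mathbb C^4$ for which $F$ has its generic degree, $4$ or $3$, and simple roots. For $z\in\mathcal U$, equation (\ref{curve}) defines a compact elliptic curve $E_z$. On the \emph{slice} $u=v=0$ we have
\[
F=\big(2\mu(x^2-g^2)+h-Q\big)\big(2\mu(x^2-g^2)-h+Q\big)\ .
\]
Hence generic points of the slice lie in $\mathcal U$, whereas $F$ has a double root at $x=\pm g$ if $h=Q(g)=8\lambda'g^2$ or $h=Q(-g)=8\lambda g^2$, respectively. In particular $\mathcal U$ is Zariski open, nonempty and connected.

At almost every point of phase space, $z\in\mathcal U$ and $h\neq Q$ at the zeros of $P$. The reduced orbit then avoids the sets $I_j=0$. It is a regular closed curve, because a critical point of $K$ would give a double root of $F$. It defines a cycle $\gamma_0$ on $E_z$, which is not homologous to zero because $\oint_{\gamma_0}dx/y$ is its period. Up to a constant linear transformation, the actions are
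\[
u\ ,\quad v\ ,\quad g\quad\text{and}\quad A=\oint_{\gamma_0}x\,d\theta\ .
\]
The quartet contributes $2\omega_ku+2\omega_{k'}v$ to $H_2$. Let $\varpi=(\varpi_1,\varpi_2,0,0)$ be the gradient of this function. Let $B$ be the Hessian of $K$ in $(u,v,g,A)$ and $M$ the Hessian of $A$ in $(u,v,g,h)$.

\begin{proposition}\label{quartet}
For real $(p,q)\neq(0,0)$, the function $p\det B+q\,\varpi^t(\adj B)\varpi$ is nonzero almost everywhere. In particular $\det B\neq0$ almost everywhere.
\end{proposition}

\begin{proof}
Put $\Pi=A_h$, and let $J$ be the Jacobian matrix of $z$ with respect to the actions. Differentiating the identity $A(u,v,g,K)=A$ twice gives $B=-\Pi^{-1}J^tMJ$. Also $J^t\varpi=\varpi$ and $\det J=\Pi^{-1}$. So our function is $\Pi^{-6}\mathcal D$, with
\[
\mathcal D=p\det M-q\,\Pi\,\varpi^t(\adj M)\varpi\ .
\]
By analyticity it suffices to show that $\mathcal D$ vanishes on no open set.

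\medskip\noindent\emph{Step 1: $\mathcal D$ is a polynomial in the cycle.} For each coordinate $w$ of $z$ we have $A_w=-\oint\theta_w\,dx$, where $\theta$ is differentiated at fixed $x$:
\begin{equation}\label{thetaw}
\theta_h=-\frac1y\ ,\qquad\theta_w=\frac1y\Big(Q_w+(h-Q)\frac{P_w}{2P}\Big)\quad(w=u,v,g)\ .
\end{equation}
The residues of these forms are locally constant in $z$. Over a simple zero $e$ of $P$ with $h\neq Q(e)$ they are $\pm\frac i2\partial e/\partial w$, and $e$ is linear in $z$. At branch points they vanish, since the forms are odd in $y$. At infinity, in the quartic case, $P_w=O(x^2)$, so the residues depend only on the leading coefficient of $F$ and on the coefficient of $x$ in $Q_w$. Both are constants.

It follows that the forms $\theta_{w\tilde w}\,dx$ have no residues, first for generic $z$ and then by continuity for all $z\in\mathcal U$. The entries of $M$, and also $\Pi=\oint dx/y$, are therefore defined for every class $\gamma\in H_1(E_z,\mathbb C)$. They are linear in $\gamma$, and holomorphic in $z$ when $\gamma$ is transported continuously. So $\mathcal D(z,\gamma)$ is a homogeneous quartic polynomial in $\gamma$.

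\medskip\noindent\emph{Step 2: if $\mathcal D$ vanishes for one cycle, it vanishes for all.} For $u=0$, $g\neq0$ and $h=Q(g)$ we have $F=(x-g)^2(F_1(x)-4\mu^2v^2)$, where $F_1$ is nonconstant and independent of $v$. For generic $v$ this polynomial has one double root and no other multiple root. So the $j$-invariant of $E_z$ has a pole and is not constant.

This implies that the monodromy group of the family has finite index in $SL_2(\mathbb Z)$. We recall the standard argument. Restrict $j$ to a line on which it is not constant. After finitely many points are deleted, it becomes a finite covering of a cofinite subset of $\mathbb C\setminus\{0,1728\}$. The fundamental group of this subset maps onto $PSL_2(\mathbb Z)$ by continuation of the period ratio, and a finite covering corresponds to a subgroup of finite index.

Suppose now that $\mathcal D(z,\gamma_0)$ vanishes on a real open set. By analytic continuation along loops in $\mathcal U$, the polynomial $\mathcal D(z,\cdot)$ vanishes on the monodromy orbit of $\gamma_0$. This orbit contains infinitely many nonproportional vectors. Hence $\mathcal D(z,\gamma)=0$ for all $z\in\mathcal U$ and all $\gamma$. We shall contradict this at a generic point of the slice.

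\medskip\noindent\emph{Step 3: factorisation on the slice.} The function $\theta$ is even in $u$ and in $v$. So on the slice $M$ consists of the diagonal entries $A_{uu}$, $A_{vv}$ and a $2\times2$ block in $(g,h)$. Moreover $A(tg,t^2h)=tA(g,h)$. Euler's relations $gA_{gg}+2hA_{gh}=0$ and $g\Pi_g+2h\Pi_h=-\Pi$ then give
\begin{equation}\label{euler}
A_{gg}A_{hh}-A_{gh}^2=\Pi\,\Pi_g/g\ .
\end{equation}
Therefore
\begin{equation}\label{factor}
\mathcal D=\frac{\Pi\,\Pi_g}g\Big(pA_{uu}A_{vv}-q\,\Pi\,(\varpi_2^2A_{uu}+\varpi_1^2A_{vv})\Big)\ .
\end{equation}
We show that none of the factors is zero as a polynomial in $\gamma$. For $\Pi$ this is clear.

If $\Pi_g$ vanished for all $\gamma$ on an open part of the slice, the period lattice of $dx/y$ would not depend on $g$. Its Weierstrass invariants are the invariants of the binary quartic $F$. So the discriminant of $F$ would be a nonzero polynomial in $h$ alone. But the discriminant vanishes on $h=8\lambda g^2$ and on $h=8\lambda'g^2$, and $\lambda,\lambda'$ are not both zero. This is a contradiction.

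For the last factor, (\ref{thetaw}) shows that $A_{uu}$ and $A_{vv}$ are the periods of
\[
\phi_u=\Big(\frac{h-Q}{(x-g)^2}-4\lambda\Big)\frac{dx}y\ ,\qquad
\phi_v=\Big(\frac{h-Q}{(x+g)^2}-4\lambda'\Big)\frac{dx}y\ .
\]
Suppose that all periods of $c_u\phi_u+c_v\phi_v+c_0\,dx/y$ vanish. Then this form has a meromorphic primitive which is odd in $y$, has at most simple poles over $x=\pm g$, and has no other poles. Such a function is $\rho y/(x^2-g^2)$ with $\rho$ constant. Compare the double poles, using $y^2=-(h-Q)^2$ at $x=\pm g$. This gives
\[
2gc_u=\rho\,(h-8\lambda'g^2)\ ,\qquad2gc_v=-\rho\,(h-8\lambda g^2)\ ,
\]
and so $c_u(h-8\lambda g^2)+c_v(h-8\lambda'g^2)=0$. At a generic point this fails for each of $(c_u,c_v)=(1,0)$, $(0,1)$ and $(\varpi_2^2,\varpi_1^2)$. Hence none of the linear forms $A_{uu}$, $A_{vv}$ and $\varpi_2^2A_{uu}+\varpi_1^2A_{vv}$ is a multiple of $\Pi$, and in particular none is zero.

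If $p=0$, this shows that the last factor of (\ref{factor}) is nonzero. If $p\neq0$, evaluate it at a class $\gamma\neq0$ with $\Pi(\gamma)=0$. Its value there is $pA_{uu}A_{vv}\neq0$.
\end{proof}

\subsection{The pair $\{\frac n4,\frac{3n}4\}$}

Write $w_{n/4}=X+iY$ and $I_{n/4}=u+L$, $I_{3n/4}=u-L$. Then $X^2+Y^2+L^2=u^2$, and the Hamiltonian of the pair is that of an Euler top:
\[
K=2(\alpha^2-\delta)X^2+2\alpha^2Y^2+(4\alpha^2-2\delta)L^2\ .
\]

\begin{proposition}\label{pair}
The Hessian of $K$ in the actions is invertible almost everywhere.
\end{proposition}

\begin{proof}
If $\alpha=0$ then $K=-2\delta(u^2-Y^2)$, and if $\alpha^2=\delta$ then $K=2\alpha^2(u^2-X^2)$. After a unitary change of phonons, $u\pm Y$, respectively $u\pm X$, are the actions of two oscillators. So $K$ is nondegenerate in these cases.

In all other cases the three coefficients of $K$ are distinct. The reduced sphere then carries four families of closed orbits, each ending at the separatrix $h=h_s$, where the period $\Pi$ diverges logarithmically. The actions are $u$ and a multiple $A(u,h)$ of the enclosed area. As in (\ref{euler}), $\det\Hess A$ is a nonzero multiple of $\Pi\,\Pi_u/u$.

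If $\Pi_u$ vanished on an open set, then by homogeneity and analyticity $h\Pi^2$ would be a nonzero constant on a whole family. But at the separatrix $|h|\Pi^2$ tends to $\infty$ if $h_s\neq0$, and to $0$ if $h_s=0$.
\end{proof}

\subsection{The full normal form}

The remaining mode contributes $\lambda_{n/2}I_{n/2}^2$. If $\lambda_{n/2}\neq0$, then $\Hess K_0$ is invertible almost everywhere by propositions \ref{quartet} and \ref{pair}. If $\lambda_{n/2}=0$, then almost everywhere its kernel is spanned by $\partial/\partial I_{n/2}$, and (\ref{corank}) applies. In both cases proposition \ref{criterion} gives the KAM property.

For $n\geq6$ we can say more. The Hessian of $4n\ol H_4$ is $\mathrm{diag}(B,D)+\delta\,\omega\omega^t$. Here $B$ belongs to one quartet, $D$ to all the other modes, and $\omega=(\varpi,\varpi')$ is the gradient of $H_2$. Its determinant is
\[
\det(D+\delta\varpi'\varpi'^t)\,\det B+\delta\det D\;\varpi^t(\adj B)\varpi\ .
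\]
For almost all values of the actions outside the quartet, either $\det D\neq0$, or $\det(D+\delta\varpi'\varpi'^t)\neq0$ by (\ref{corank}). So proposition \ref{quartet} applies. Together with the case $\delta=0$, we have proved:

\begin{theorem}\label{eventhm}
Let $n$ be even and $(\alpha,\beta)\neq(0,0)$. Then the periodic chain has the KAM property. If $n\geq6$, the truncated normal form $H_2+\ol H_4$ satisfies Kolmogorov's condition almost everywhere in phase space.
\end{theorem}

\section{The odd chain}\label{odd}

For odd $n$ we have $4nK_0=\sum\lambda_jI_j^2$. If all $\lambda_j$ are nonzero, proposition \ref{criterion} applies with $c=0$. There remains the \emph{exceptional} case $\lambda_k=\lambda_{n-k}=0$. Then $\alpha\neq0$, $\delta=\alpha^2/s_k^2$, and all the other $\lambda_j$ are nonzero. Put
\[
a=I_k+I_{n-k}\ ,\qquad J=\big(a,(I_j)_{j\neq k,n-k}\big)\in\mathbb R^{n-2}\ .
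\]
Since $\delta\neq0$, $\ol H_4$ is a nondegenerate quadratic form in $J$. Reducing by the torus action of $J$ leaves a two-dimensional sphere, on which $\ol H_4$ is constant. We have to find the first term of the normal form that produces motion on this sphere.

In the next three subsections we assume $n\geq5$ and fix a mode $l\neq k,n-k$.

\subsection{Two arithmetical facts}

\begin{lemma}\label{arith}
Let $n$ be odd.

\noindent i) The algebraic integers $\omega_j$ and $2\cos\frac{j\pi}n$ $(1\le j\le n-1)$ are prime to $2$.

\noindent ii) If $m\geq3$, the product of $\zeta_l^m$ or $\bar\zeta_l^m$ with at most two factors from other modes is not admissible.
\end{lemma}

\begin{proof}
The first statement follows from $\prod_j\omega_j=n$ and $2\omega_j\cos\frac{j\pi}n=2\sin\frac{2j\pi}n$.

For the second, $m\omega_l$ would have to be a sum of at most two numbers $\pm\omega_j$. Galois conjugation permutes the numbers $\pm\omega_j$. If $l/n$ has the reduced denominator $n'\geq3$, then one of the conjugates of $\omega_l$ has modulus $2\sin\frac{(n'-1)\pi}{2n'}\geq\sqrt3$. We would get $3\sqrt3\leq4$, which is false.
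\end{proof}

\subsection{Frequency splitting along a travelling wave}

Let $c_j$ be the coefficient of $I_l^2I_j$ in $\ol H_6$.

\begin{proposition}\label{split}
In the exceptional case $c_k\neq c_{n-k}$.
\end{proposition}

\begin{proof}
Rescale the amplitude so that $\alpha=1$. Put $\theta=\frac{l\pi}n$, $\kappa=\frac{k\pi}n$ and
\[
x=s_l^2\ ,\qquad z=s_k^2\ ,\qquad y=\cos\theta\cos\kappa\ .
\]
Then $\delta=1/z$ and $y^2=(1-x)(1-z)\neq0$. Replacing $k$ by $n-k$ only changes the sign of $y$.

\medskip\noindent\emph{Step 1: $c_k$ as a frequency shift.} Consider an admissible monomial with at most two factors from modes other than $l$, and cancel the powers of $I_l$. By lemma \ref{arith} the result has degree at most $4$, so by theorem \ref{rink} it is a product of actions. Hence the normal form truncated at order $6$ has a periodic solution in which only $\zeta_l$ is excited, with some frequency $\Omega$. Along this solution the linearised equation for $\zeta_k$ decouples, and its frequency is
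\begin{equation}\label{nu}
\nu=\omega_k+\frac{\delta\omega_k\omega_l}{4n}I_l+c_kI_l^2\ .
\end{equation}
The normalising transformation commutes with $T$. In the original variables, the solution and its complex variation therefore take the form
\[
r_j=R(\psi)=\sum_mR_me^{im\psi}\ ,\qquad e^{i(2\kappa j+\nu t)}\sum_m\rho_me^{im\psi}\ ,\qquad\psi=2\theta j+\Omega t\ .
\]
We have $R_0=0$ because $\sum r_j=0$. We normalise $R_{\pm1}=\e$ and $\rho_0=1$. Then $R_m,\rho_m=O(\e^{|m|})$, and $I_l$ is a positive multiple of $\e^2$ up to $O(\e^4)$. The equations of motion
\[
\ddot r_j=V'(r_{j+1})-2V'(r_j)+V'(r_{j-1})
\]
hold up to $O(\e^6)$, and their linearisation holds up to $O(\e^5)$. So we can compute $\nu$ from these equations.

\medskip\noindent\emph{Step 2: perturbation theory.} Write $V''(R)-1=\sum W_me^{im\psi}$ and $w=\frac12(\delta+1/x)$. The first two harmonics of the equations of motion give, to leading order,
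\[
R_{\pm2}=\tfrac12\e^2\cot^2\theta\ ,\quad\frac{\Omega^2}{\omega_l^2}-1=w\e^2\ ,\quad W_0=\beta\e^2\ ,\quad W_{\pm1}=\e\ ,\quad W_{\pm2}=w\e^2\ .
\]
Up to $O(\e^5)$, the linearised equations with $|m|\le2$ are
\[
\rho_m=\tilde G_m\sum_{m'\neq m}W_{m-m'}\rho_{m'}\quad(m\ne0)\ ,\qquad\frac{\nu^2}{\omega_k^2}-1=\sum_{m'}W_{-m'}\rho_{m'}\ ,
\]
where
\[
\tilde G_m=\frac{4\sin^2(\kappa+m\theta)}{(\nu+m\Omega)^2-4(1+W_0)\sin^2(\kappa+m\theta)}\ .
\]
Let $G_m$ be the value of $\tilde G_m$ at $\e=0$. The addition formulas give
\[
G_{\pm1}=-\frac12\pm\frac{1+y}{2s_ks_l}\ ,\qquad G_{\pm2}=\frac{N_\pm}4\Big(\frac1{P_\pm}+\frac1{M_\pm}\Big)-1\ ,
\]
in which $N_\pm=s_k\pm2s_l=P_\pm+M_\pm$ and
\begin{align*}
P_\pm&=xs_k\pm s_l(1-y)=\pm s_l\big(1-\cos(\kappa\pm\theta)\big)\ ,\\
M_\pm&=(1-x)s_k\pm s_l(1+y)=\pm s_l+\cos\theta\sin(\kappa\pm\theta)\ .
\end{align*}
Here $P_\pm\neq0$, and $4M_\pm$ is prime to $2$ by lemma \ref{arith}. So no denominator vanishes. Eliminating $\rho_{\pm1}$ and $\rho_{\pm2}$, we obtain
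\begin{multline}\label{disp}
\frac{\nu^2}{\omega_k^2}-1=W_0+|W_1|^2(\tilde G_1+\tilde G_{-1})\\
+\e^4\Big(2wG_1G_{-1}+\sum_\pm G_{\pm2}(w+G_{\pm1})^2\Big)+O(\e^5)\ .
\end{multline}
Since $G_1+G_{-1}=-1$, the right-hand side is $\delta\e^2$ to leading order. Insert this in $\tilde G_{\pm1}$ and put
\[
Y=-G_1G_{-1}=G_{\pm1}(G_{\pm1}+1)=\frac{(1+y)^2}{4xz}-\frac14\ .
\]
We find
\[
\tilde G_{\pm1}=G_{\pm1}-\e^2\Big(Y\,\frac{\delta s_k\pm ws_l}{s_k\pm s_l}-\beta G_{\pm1}^2\Big)+O(\e^3)\ .
\]
The two fractions add up to $2(\delta z-wx)/(z-x)=1/z$, and $G_1^2+G_{-1}^2=1+2Y$. Furthermore $w+G_{\pm1}=U_\pm/(2xz)$, with
\[
U_\pm=x+s_kM_\pm=(s_k\pm s_l)^2-s_kP_\pm\ .
\]
The higher coefficients of $V$ enter (\ref{disp}) only through $W_0$ and $|W_1|^2$, which are the same for $k$ and $n-k$. Up to terms that are even in $y$, the coefficient of $\e^4$ in (\ref{disp}) is therefore
\begin{equation}\label{Xi}
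\Xi=\Big(2-\frac1x\Big)Y+\frac1{4x^2z^2}\sum_\pm G_{\pm2}U_\pm^2\ .
\end{equation}

\medskip\noindent\emph{Step 3: the odd part of $\Xi$.} The two expressions for $U_\pm$ show that, up to terms without $y$,
\[
G_{\pm2}U_\pm^2=\frac{N_\pm}4\Big(\frac{(s_k\pm s_l)^4}{P_\pm}+\frac{x^2}{M_\pm}\Big)-U_\pm^2\ .
\]
Put $b=x^2-2x+z(1-x)$. We have
\[
P_+P_-=-x(2-x-z-2y)\ ,\qquad M_+M_-=b-2xy\ ,\qquad(2-x-z)^2-4y^2=(x-z)^2\ .
\]
These identities yield
\begin{align*}
\sum_\pm\frac{N_\pm(s_k\pm s_l)^4}{P_\pm}&=2(3z^2+8xz+x^2)+2(2z+x)(2-x-z+2y)\ ,\\
\sum_\pm\frac{N_\pm}{M_\pm}&=2-\frac{2x^2}{b-2xy}\ .
\end{align*}
The odd part of $\sum U_\pm^2$ is $4xzy$, and that of $Y$ is $y/(2xz)$. Substitution in (\ref{Xi}) gives
\begin{equation}\label{Xiodd}
\Xi_{\rm odd}=\frac y{4xz^2}\Big(1-\frac{x^4}{b^2-4x^2y^2}\Big)=\frac{y\,(1-x)\,(6x^2-4x+z-xz)}{4xz\,(b^2-4x^2y^2)}\ .
\end{equation}
Finally,
\[
16(6x^2-4x+z-xz)=6\omega_l^4-16\omega_l^2+4\omega_k^2-\omega_l^2\omega_k^2\ .
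\]
Modulo $2$ this is $\omega_l^2\omega_k^2$, which is prime to $2$. So $\Xi_{\rm odd}\neq0$, and the frequencies (\ref{nu}) for $k$ and $n-k$ differ at order $\e^4$.
\end{proof}

\subsection{Averaging}\label{averaging}

Let $\phi$ be the angles conjugate to $J$. The remaining canonical pair is $I_k$ and $\chi=\varphi_k-\varphi_{n-k}$. Write $H_2=\omega\cdot J$ and normalise $H$ to such a high order that
\[
H_\e=\omega\cdot J+\e^2\ol H_4(J)+\sum_{i=3}^{1200}\e^i\,\ol H_{i+2}+O(\e^{1201})\ .
\]
Each $\ol H_i$ is a trigonometric polynomial in $\phi$, whose harmonics $m$ satisfy $m\cdot\omega=0$. For such an $m\neq0$, the divisor
\[
\Delta_m=m\cdot\nabla\ol H_4=\frac1{2n}\sum_{j\neq k,n-k}\lambda_jm_jI_j
\]
is a nonzero linear form.

We now remove the dependence on $\phi$ order by order. The oscillating part of the term of order $\e^i$ is removed by a Lie transformation with generator $\e^{i-2}\Gamma_i$, where $\Gamma_i$ is obtained by dividing each harmonic by $\pm\sqrt{-1}\,\Delta_m$. These generators commute with $H_2$, and all terms remain trigonometric polynomials. So only finitely many divisors occur. Near any torus $J=\text{const}$ outside their zero sets, on a domain independent of $\e$, we arrive at
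\begin{equation}\label{averaged}
\omega\cdot J+\e^2\ol H_4(J)+\e^4F(J,I_k,\chi,\e)+O(\e^{1201})\ .
\end{equation}
There is no term of order $\e^3$, since a monomial that does not depend on $\phi$ has even degree. Writing $\langle\cdot\rangle$ for the average over $\phi$, we have
\[
F_0:=F|_{\e=0}=\langle\ol H_6\rangle+\tfrac12\langle\{\ol H_5,\Gamma_3\}\rangle\ .
\]
This is a polynomial in the modes $k$ and $n-k$, with coefficients that are rational in the other actions. It is homogeneous of degree $3$ in $(J,I_k)$. Fifth order resonances do occur for some $n$, so we must check that their contribution cannot cancel the splitting of proposition \ref{split}.

\begin{proposition}\label{nonconstant}
$F_0$ is not a function of $J$ alone.
\end{proposition}

\begin{proof}
An admissible monomial of degree $5$ has no factor $I_j$, because there are no admissible cubics. So the $m$-th harmonic of $\ol H_5$ is a product $Z_mP_m$. Here $Z_m$ is the monomial in the modes $j\neq k,n-k$ with $|Z_m|^2=\prod I_j^{|m_j|}$, and $P_m$ is a homogeneous polynomial in the modes $k,n-k$, of degree $5-\deg Z_m$. Its contribution to $F_0$ is a linear combination of
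\[
|P_m|^2\sum_{j\ne k,n-k}m_j\frac\partial{\partial I_j}\Big(\frac{|Z_m|^2}{\Delta_m}\Big)\qquad\text{and}\qquad\{\bar P_m,P_m\}\,\frac{|Z_m|^2}{\Delta_m}\ .
\]
Consider the part of $F_0$ that is quadratic in the modes $k,n-k$. The first expression contributes to it only if $\deg Z_m=4$, and the second only if $\deg Z_m=3$.

Keep $I_l$ fixed, and let the actions $I_j$ with $j\neq l,k,n-k$ go to zero along a generic ray $I_j=tI_j^0$. If $m_l=0$, both contributions are $O(t^2)$ by homogeneity. If $m_l\neq0$, then $\Delta_m$ has a nonzero limit, and $|m_l|\leq2$ by lemma \ref{arith}. Both contributions are then $O(t)$.

So the quadratic part of $F_0$ has the same limit as that of $\langle\ol H_6\rangle$, namely $I_l^2(c_kI_k+c_{n-k}I_{n-k})$. If $F_0$ depended only on $J$, this limit would be a multiple of $I_l^2a$. That contradicts proposition \ref{split}.
\end{proof}

\subsection{Three particles}

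For $n=3$ there is no mode $l$, and the exceptional case is $\beta=\frac73\alpha^2$. Now $J=a$ and $H_2=\sqrt3\,a$. The normal form is already independent of $\phi$ and has only terms of even degree. The following is proved in appendix \ref{appthree}.

\begin{proposition}\label{three}
If $n=3$ and $\beta=\frac73\alpha^2\neq0$, then $\ol H_6$ and $\ol H_8$ are not both functions of $H_2$.
\end{proposition}

\subsection{The invariant tori}

By (\ref{averaged}) and propositions \ref{nonconstant} and \ref{three}, every exceptional chain can be written, near almost every value of $J$, as
\[
\omega\cdot J+\e^2\ol H_4(J)+\e^4K_1(J)+\e^pF(J,I_k,\chi,\e)+O(\e^{1201})\ .
\]
Here $p=4$ and $K_1=0$, or $p=6$ and $K_1=\ol H_6$. The function $F_0=F|_{\e=0}$ is homogeneous of degree $\frac p2+1$ in $(J,I_k)$. For almost all $J$ it is a nonconstant analytic function on the reduced sphere. Hence almost every point lies on a regular closed level curve of $F_0$ that avoids the poles $I_k=0$ and $I_k=a$.

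Near the corresponding torus, the Liouville--Arnol'd theorem gives action-angle variables for $F$ that are analytic in $\e$. The actions are $J$ and $A=\frac1{2\pi}\oint I_k\,d\chi$, and the integrable part of the Hamiltonian becomes
\[
h_\e=\omega\cdot J+\e^2\ol H_4(J)+\e^4K_1(J)+\e^p\hat F(J,A,\e)\ .
\]
The slow frequency $\sigma=\partial_A\hat F(J,A,0)$ is nonzero and homogeneous of degree $\frac p2\geq2$ in $(J,A)$. By Euler's relation its Hessian matrix is nowhere zero.

We check (\ref{russ}) on a small cube. Let $\xi=(\xi',\xi'')\in\mathbb R^{n-2}\times\mathbb R$ be a unit vector and put $G=\xi\cdot\nabla h_\e$. If $|\xi'|\geq\e^{p-3}$, then
\[
\nabla_JG=\e^2(\Hess\ol H_4)\,\xi'+O(\e^4|\xi'|+\e^p)
\]
has size at least a constant times $\e^{p-1}$. If $|\xi'|<\e^{p-3}$, then $|\xi''|\geq\frac12$. Because $\ol H_4$ is quadratic in $J$, we then have
\[
\Hess G=\e^p\xi''\Hess\sigma+O(\e^{p+1})\ .
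\]
Since $p\leq6$, condition (\ref{russ}) holds for small $\e$ in both cases. By lemma \ref{kam}, almost every point is good. We conclude:

\begin{theorem}\label{oddthm}
Let $n$ be odd and $(\alpha,\beta)\neq(0,0)$. Then the periodic chain has the KAM property.
\end{theorem}

\section{Fixed endpoints}\label{fixed}

The chain with $N\geq2$ moving particles and fixed endpoints is the restriction of the periodic chain with $n=2N+2$ to the fixed point set of $S$. Its normal form is obtained by restriction as well \cite{Rink06,HK09}, and proposition \ref{criterion} holds for it with the same proof.

On this set $\zeta_{n-k}=-\zeta_k$. The actions are $a_k=2I_k$ $(1\leq k\leq N)$, and $w_k=-\frac12a_k$. So (\ref{K0}) becomes
\[
4nK_0=\sum_{1\leq k<n/4}\Big(\tfrac12\lambda_ka_k^2+\tfrac12\lambda_{k'}a_{k'}^2-2\delta s_ks_{k'}a_ka_{k'}\Big)+\tfrac12(\alpha^2-\delta)a_{n/4}^2\ ,
\]
where the last term is present only if $4$ divides $n$. For $\delta=0$ this form is nondegenerate. For $\delta\neq0$, the $k$-th block has a nonzero off-diagonal entry, and its determinant is
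\[
\alpha^2(\alpha^2-\delta)-\tfrac34\delta^2\sin^2\tfrac{2k\pi}n\ .
\]
These numbers are distinct, and they are all nonzero if $\alpha^2=\delta$. So the kernel of $\Hess K_0$ has dimension at most one.

The vector $\partial/\partial a_{n/4}$ is not orthogonal to $\omega$. If the kernel of the $k$-th block were orthogonal to $\omega$, it would be spanned by $(s_{k'},-s_k)$. This requires $\alpha^2+\delta s_k^2=0$ and $\alpha^2+\delta s_{k'}^2=0$, which is impossible. So either $K_0$ is nondegenerate or (\ref{corank}) applies. In both cases the chain has the KAM property.

\section{Discussion}\label{discussion}

Theorems \ref{eventhm} and \ref{oddthm} and section \ref{fixed} together give our main result.

\begin{theorem}\label{main}
Let $V$ be a real-analytic potential as in (\ref{ham}), with $(\alpha,\beta)\neq(0,0)$. Consider the reduced periodic chain with any number $n\geq3$ of particles, or the chain with fixed endpoints and any number $N\geq2$ of moving particles. Then the relative measure in $\{H\leq E\}$ of the union of the invariant Lagrangian tori with Diophantine quasiperiodic motion tends to $1$ as $E\to0$.
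\end{theorem}

In particular, no even chain with $(\alpha,\beta)\neq(0,0)$ has a fraction of irregular orbits that stays away from zero as $E\to0$. This settles the KAM part of the fourth question of \cite{Rink01}, while theorem \ref{eventhm} settles the nondegeneracy part of the third. The exceptional values of \cite{HK08,HK09} are zeros of a determinant, but the conclusion of the KAM theorem holds at all of them. Our arguments leave the following questions open.

\medskip\noindent{\bf 1.} What happens if $\alpha=\beta=0$ but $V$ is not quadratic? The first nontrivial term of the normal form then has degree at least five, and we see no reason why it should be integrable.

\medskip\noindent{\bf 2.} How fast does the fraction in theorem \ref{main} tend to $1$, and how does this depend on $n$? Our proof discards neighbourhoods of the separatrices by compactness and gives no rate. It says nothing about the thermodynamic limit.

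\medskip\noindent{\bf 3.} Does the same statement hold on every single low energy level, for the microcanonical measure?

\appendix
\section{Proof of lemma \ref{kam}}\label{appkam}

We follow Arnol'd's iteration scheme \cite{Arnold} and estimate the measure of the resonant set in R\"ussmann's way \cite{Russmann}. Constants $C$ do not depend on $\e$ or on the step $j$, and $\e$ is small.

\subsection{The iteration}
Let the functions be analytic for $|{\rm Im}\,\varphi|<t_0$. Put
\[
\eta_0=\e^{100}\ ,\quad\eta_{j+1}=\eta_j^{3/2}\ ,\quad\gamma=\e^{25}\ ,\quad N_j=\eta_j^{-1/8d}\ ,\quad\sigma_j=2^{-j-4}t_0\ ,\quad t_{j+1}=t_j-4\sigma_j\ .
\]
Let $D_j(r,t)$ be the product of the complex $r$-neighbourhood of a compact set $B_j\subset B$ and the strip of width $t$. We start with $B_0=B$, $h_0=h_\e$ and $f_0=f_\e$.

Assume that on $D_j(\eta_j,t_j)$ we have a Hamiltonian $h_j+f_j$ with $|f_j|\leq\eta_j^{12}$ and $h_j=h_0+\sum_{i<j}\langle f_i\rangle$. By Cauchy's estimates, the second derivatives of $h_j$ are bounded uniformly in $j$. Define
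\[
B_{j+1}=\{I\in B_j:\ |m\cdot\nabla h_j(I)|\geq\gamma|m|^{-2d}\ \text{ for }0<|m|\leq N_j\}\ .
\]
On the $4\eta_{j+1}$-neighbourhood of $B_{j+1}$, these divisors are at least $\eta_j^{1/2}-CN_j\eta_{j+1}\geq\frac12\eta_j^{1/2}$ in modulus. Let $f_j^>$ be the sum of the harmonics of $f_j$ with $|m|>N_j$, and solve
\[
\{h_j,\Gamma\}+f_j-f_j^>=\langle f_j\rangle\ .
\]
On $D_{j+1}(4\eta_{j+1},t_j-\sigma_j)$ we get
\[
|\Gamma|\leq C\sigma_j^{-d}\eta_j^{23/2}\leq\eta_j^{11}\ ,\qquad|f_j^>|\leq C\sigma_j^{-d}e^{-N_j\sigma_j/2}\leq\eta_j^{20}\ .
\]
When the domain shrinks by $\eta_{j+1}$ and $\sigma_j$, each derivative costs at most a factor $\eta_j^{-2}$. So for $0\leq t\leq1$ the flow $\Phi_j^t$ of $\Gamma$ maps $D_{j+1}(2\eta_{j+1},t_j-3\sigma_j)$ into $D_{j+1}(3\eta_{j+1},t_j-2\sigma_j)$. On $D_{j+1}(\eta_{j+1},t_{j+1})$ it satisfies
\begin{equation}\label{close}
|\Phi_j^t-{\rm Id}|\leq C\eta_j^9\ ,\qquad|D\Phi_j^t-{\rm Id}|\leq C\eta_j^7\ .
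\end{equation}
We have $(h_j+f_j)\circ\Phi_j^1=h_{j+1}+f_{j+1}$, with
\[
f_{j+1}=f_j^>+\int_0^1\big\{f_j+(1-t)\{h_j,\Gamma\},\Gamma\big\}\circ\Phi_j^t\,dt\ .
\]
Hence $|f_{j+1}|\leq C\eta_j^{19}\leq\eta_{j+1}^{12}$, which completes the induction step.

Put $B_\infty=\bigcap B_j$. By (\ref{close}), the maps $\Psi_j=\Phi_0^1\circ\ldots\circ\Phi_{j-1}^1$ converge uniformly on $B_\infty\times\{|{\rm Im}\,\varphi|<t_0/2\}$ to a map $\Psi$, and their derivatives stay close to the identity. The vector field of $f_j$ tends to zero there. So for $I\in B_\infty$ the set $\Psi(\{I\}\times\mathbb T^d)$ is a KAM torus, with frequency vector $\lim\nabla h_j(I)$.

The $\Psi_j$ preserve volume, and every neighbourhood of the compact set $\Psi(B_\infty\times\mathbb T^d)$ contains $\Psi_j(B_\infty\times\mathbb T^d)$ for large $j$. So this set has measure at least that of $B_\infty\times\mathbb T^d$. It lies within a distance $\eta_0$ of $B\times\mathbb T^d$. It remains to show that $B\setminus B_\infty$ is small.

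\subsection{The measure estimate}
Choose smooth cut-off functions $\vartheta_j$ that equal $1$ near $B_j$, are supported in its $\eta_j/2$-neighbourhood, and have derivatives of order $i$ bounded by $C\eta_j^{-i}$ for $i\le4$. Put $h_\infty=h_0+\sum\vartheta_j\langle f_j\rangle$. Then $\|h_\infty-h_0\|_{C^4}\leq C\eta_0^8$, and $|\nabla h_\infty-\nabla h_j|\leq C\eta_j^{11}$ on $B_j$. By induction on $j$, $B_\infty$ contains every $I\in B$ for which
\[
|m\cdot\nabla h_\infty(I)|\geq2\gamma|m|^{-2d}\quad\text{for all }m\neq0\ .
\]
The function $G=m\cdot\nabla h_\infty/|m|$ is bounded in $C^3$, uniformly in $m$, and satisfies (\ref{russ}) with $b=\e^7/2$ on the right. Divide $B$ into cubes whose side is a small multiple of $b$. On each cube either $|G|\geq b/2$, or a fixed directional derivative of $G$ of order one or two has modulus at least $b/C$.

In the second case, for $t<b/2$, each line in that direction meets the set $\{|G|<t\}$ inside the cube in a set of length at most $C(t/b)^{1/2}$. Summing over the cubes, we find that $\{|G|<t\}$ has measure at most $Cb^{-3/2}t^{1/2}$. Take $t=2\gamma|m|^{-2d-1}$ and sum over $m$. This gives
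\[
{\rm meas}(B\setminus B_\infty)\leq Cb^{-3/2}\gamma^{1/2}\leq C\e^2\ .\eqno\square
\]

\section{Proof of proposition \ref{three}}\label{appthree}

Rescale the amplitude so that $\alpha=6$. Then
\[
f:=V'=\xi+3\xi^2+14\xi^3+f_4\xi^4+f_5\xi^5+\ldots\ .
\]
After a rescaling of time, the chain is the system $H=\frac12|\dot r|^2+U$ with $U=\sum V(r_j)$, on the Euclidean plane $r_1+r_2+r_3=0$. Its linear frequencies are $1$.

Suppose that the normal form is $h(H_2)$ up to terms of degree $9$, and put $a=h^{-1}$. At an energy $E$ of order $\e^2$, the following then hold with relative error $O(\e^7)$.

\medskip\noindent(a) All orbits are periodic with period $2\pi a'(E)$. So are all solutions of the variational equation that are tangent to the energy level.

\smallskip\noindent(b) The volume of $\{H\leq E\}$ is $2\pi^2a(E)^2$.

\medskip\noindent We show that (a) determines $f_4,\ldots,f_7$, and that the resulting values violate (b).

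\subsection{The symmetric orbits}
The line $r=(\xi,\xi,-2\xi)$ carries periodic orbits. Together with the variation $(y,-y,0)$, they satisfy
\[
\ddot\xi=-g(\xi)\ ,\qquad\ddot y=-f'(\xi)y\ ,
\]
where $g$ has the Taylor coefficients $g_m=\frac13(1-(-2)^m)f_m$. Let $G=\int_0^\xi g$. Put $\xi=\e X$ on the orbit $\dot\xi^2+2G=\e^2$, whose energy is $E=3\e^2$.

The substitutions $y=\dot X\phi(X)$ and $y=\psi(X)$ turn the variational equation into $\sum\e^mL_m\phi=0$ and $\sum\e^mM_m\psi=0$. Here
\[
L_0=(1-X^2)\partial_X^2-3X\partial_X\ ,\qquad M_0=(1-X^2)\partial_X^2-X\partial_X+1\ ,
\]
and for $m\geq1$
\begin{align*}
L_mX^i&=\Big((m+1)f_{m+1}-g_{m+1}\big(\tfrac{2i(i-1)}{m+2}+3i+m+1\big)\Big)X^{i+m}\ ,\\
M_mX^i&=\Big((m+1)f_{m+1}-g_{m+1}\big(\tfrac{2i(i-1)}{m+2}+i\big)\Big)X^{i+m}\ .
\end{align*}
We look for polynomials $\phi_m$ and $\psi_m$ such that $\phi=\sum\e^m\phi_m$ and $\psi=\sum\e^m\psi_m$, starting from $\phi_0=1$ and $\psi_0=X$. The equations of order $m$ are solvable precisely when
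\begin{equation}\label{solv}
\int_{-1}^1\sum_{i=1}^mL_i\phi_{m-i}\,\sqrt{1-X^2}\,dX=0\ ,\qquad
\int_{-1}^1\sum_{i=1}^mM_i\psi_{m-i}\,\frac{X\,dX}{\sqrt{1-X^2}}=0\ .
\end{equation}
Property (a) forces (\ref{solv}) for $m\leq6$. Indeed, the truncation below order $m$ is a periodic function of time that solves the variational equation up to a residual of order $\e^m$. Multiply this residual by an exact solution with the same leading term and integrate over a period. By (a) the result is $O(\e^7)$, and its coefficient of $\e^m$ is a multiple of the integral in (\ref{solv}).

For odd $m$ the conditions hold by parity, and for $m=2$ they hold because $f_3=14$. The recursion gives
\begin{align*}
&\phi_1=4X\ ,&&\phi_2=0\ ,&&\phi_3=\tfrac85(f_4-35)(X^3+2X)\ ,\\
&\psi_1=3X^2-6\ ,&&\psi_2=6X^3\ ,&&\psi_3=\varrho X^4+(4\varrho-84)(X^2-2)\ ,
\end{align*}
with $\varrho=\frac35(f_4-10)$. The conditions for $m=4$ read
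\[
186f_4-25f_5=3780\ ,\qquad42f_4-5f_5=1260\ .
\]
So $f_4=105$ and $f_5=630$. Writing $f_6=35c$, we next find
\begin{align*}
\phi_4&=-392X^4\ ,\qquad\psi_4=126X^5+288X^3\ ,\\
\phi_5&=(132c-8664)X^5+(176c-14688)(X^3+2X)\ ,\\
\psi_5&=(27c-1152)X^6+(54c-3852)X^4+(216c-19440)(X^2-2)\ .
\end{align*}
The conditions for $m=6$ read
\[
1860c-7f_7=30084\ ,\qquad270c-f_7=5040\ .
\]
So $f_6=6062$ and $f_7=41724$.

\subsection{Period and volume}
Consider a system with $d$ degrees of freedom and potential $\frac12|q|^2+W(q)$. The $d$-th derivative of its phase volume with respect to the energy $\eta$ has the standard expansion
\begin{equation}\label{dos}
(2\pi)^d\sum_{m\geq0}\frac1{m!}\Big(-\frac d{d\eta}\Big)^m\langle W^m\rangle_\eta\qquad(d=1,2)\ .
\end{equation}
The average is taken over the harmonic orbit of energy $\eta$ if $d=1$, and over the circle $\frac12|q|^2=\eta$ if $d=2$.

For the symmetric orbit we have $d=1$, $\eta=E/6$, $\langle\xi^{2i}\rangle=(2i-1)!!\,\eta^i/i!$ and
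\[
W=-\xi^3+\tfrac{21}2\xi^4-105\xi^5+1155\xi^6-18186\xi^7+\tfrac{448533}2\xi^8+\ldots\ .
\]
By (a), the sum in (\ref{dos}) equals $a'(E)$. This gives
\[
a'(E)=1-24\eta-2520\eta^2-651840\eta^3+\ldots\ .
\]
The terms $m=1,\ldots,6$ contribute the following exact amounts to six times the last coefficient:
\begin{gather*}
-23547982.5\ ,\qquad33855570\ ,\qquad-19469185.3125\ ,\\
6089520.9375\ ,\qquad-886823.4375\ ,\qquad47860.3125\ .
\end{gather*}
It follows that
\begin{equation}\label{first}
\big(\tfrac12a^2\big)''=1-12E-256E^2-\tfrac{127400}9E^3+\ldots\ .
\end{equation}

For the volume we have $d=2$ and $\eta=E$. With $P=\frac12\sum r_j^2$ and $N=r_1r_2r_3$, Newton's identities give
\[
W=3N+7P^2+105PN+210P^3+315N^2+6062P^2N+10431P^4+41724PN^2+\ldots\ .
\]
On the circle $P=E$ the odd powers of $N$ have average zero, and $N^2,N^4,N^6$ have the averages $\frac2{27}E^3$, $\frac6{729}E^6$ and $\frac{20}{19683}E^9$. So (b) and (\ref{dos}) give
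\begin{equation}\label{second}
\big(\tfrac12a^2\big)''=1-12E-256E^2-\tfrac{123200}9E^3+\ldots\ .
\end{equation}
This time the terms $m=1,\ldots,6$ contribute
\[
-324520\ ,\quad\tfrac{1219960}3\ ,\quad-217560\ ,\quad60760\ ,\quad-7840\ ,\quad\tfrac{1120}3
\]
to six times the last coefficient.

The expansions (\ref{first}) and (\ref{second}) agree up to order $E^2$. At order $E^3$ they differ by $\frac{1400}3$. This contradiction proves the proposition.\hfill$\square$

\end{document}
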